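\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}

\title{Polyhedral Tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hexatangle is the tangle with one box at each vertex of an octahedron. Armas-Sanabria and Eudave-Mu\~noz determined which of its integral fillings are the trivial knot, in order to find the small closed pure 3-braids with an integral surgery to $S^3$. We replace the octahedron by an arbitrary indecomposable Conway polyhedron, and the integral tangles by arbitrary rational tangles. We give two sets of local inequalities, each of which implies that the double branched cover of the filling is aspherical; strict versions imply that it is hyperbolic. The inequalities do not involve signs, they allow every box to have just two crossings, and one set allows single crossings. For example, if no two triangles of the polyhedron share an edge, then the trivial knot is obtained only if some box has at most one crossing. We apply this to surgery on closed pure braids with any number of strands.
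\end{abstract}

\section{Introduction}

When does Dehn surgery on a link produce the 3-sphere? If the link is strongly invertible, then by the Montesinos trick \cite{Montesinos} this is the same as asking which fillings of a tangle by rational tangles produce the trivial knot.

Armas-Sanabria and Eudave-Mu\~noz \cite{AE} solved this problem for integral surgery on small closed pure 3-braids. Their tangle, the hexatangle, is Conway's polyhedron $6^*$ \cite{Conway}. They showed that an integral filling is trivial only if some box contains the tangle $0$, or two adjacent boxes contain $1$ and $-1$, and they asked about rational fillings and about non-hyperbolic fillings. Martelli \cite{Martelli} later classified, with a computer, the exceptional fillings of the double cover of the hexatangle. Here we consider all polyhedra at once.

By a {\it polyhedron} we mean a connected 4-valent graph $G\subset S^2$ with at least six vertices, without loops or multiple edges, such that any circle which avoids the vertices and crosses $G$ at most four times bounds a disk containing at most one vertex. By Andreev's theorem \cite{Andreev} these are the 1-skeleta of the right-angled ideal polyhedra of $\mathbb H^3$. We color the faces of $G$ black and white, as a checkerboard. Two faces are {\it adjacent} if they share an edge.

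Remove from $S^3$ a small ball around each vertex of $G$. What remains of $G$ is a tangle, and we call the balls {\it boxes}. We mark each box by naming the four faces around it $N,E,S,W$, in cyclic order; the markings of different boxes need not be related. A {\it filling} puts rational tangles $R(p_v/q_v)$ in some or all of the boxes $v$. As usual, $R(0)$ consists of two arcs separating $N$ from $S$, and $R(n)$ is a row of $|n|$ crossings running from $W$ to $E$. The {\it size} of a filled box is $n_v=|p_v|+|q_v|$, which does not depend on the marking. A box of size 1 has no crossings, one of size 2 has a single crossing, and one of size 3 is a {\it clasp}, $R(\pm2)$ or $R(\pm1/2)$. For an empty box we put $|p_v|=n_v=\infty$. We denote by $M$ the double branched cover of the filling. The question is now the following:

{\it How simple must the boxes of a polyhedron be, if the filling is the trivial knot?}

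Futer and Purcell \cite{FP} proved that a prime, twist-reduced diagram with at least two twist regions, each with at least 6 crossings, represents a hyperbolic link. Lazarovich, Moriah and Pinsky \cite{LMP} lowered 6 to 3, and showed that hyperbolicity can fail with 2. If the faces $N$ and $S$ of all boxes have the same color and all $|p_v|\geq2$, then the link is non-trivial because its group has a Coxeter quotient \cite{Brunner}, \cite{BBK}. For arbitrary markings this quotient can collapse, and in any case it does not show that $M$ is irreducible. Our results concern $M$ itself, and they reach clasps and single crossings.

Say that three boxes form a {\it triad} if there are three faces such that each two of them are the faces $N$ and $S$ of one of the boxes. We consider two conditions on a filling.

\begin{itemize}
\item[(I)] Every box has $|p_v|\geq2$, and every triad $u,v,w$ satisfies
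$$\frac1{|p_u|}+\frac1{|p_v|}+\frac1{|p_w|}\leq1.$$
\item[(II)] Every box has $n_v\geq 2$, and any two boxes $u,v$ on a common face satisfy
\begin{equation}\label{eq:pair}
\frac1{n_u}+\frac1{n_v}\leq\frac23.
\end{equation}
If two triangular faces share an edge, then both ends of that edge have size $\geq4$, and the two remaining vertices satisfy (\ref{eq:pair}).
\end{itemize}

A condition holds {\it strictly} if all its inequalities are strict. We prove the following.

\begin{THM}\label{THM:main}
Suppose that a filling of a polyhedron satisfies (I) or (II). Then $M$ is irreducible and aspherical, its boundary is incompressible, and the cores of the filling solid tori have infinite order in $\pi_1(M)$. If the condition holds strictly, then $M$ is hyperbolic.
\end{THM}

So if all boxes are filled, the link is prime and non-split, and it is neither the trivial knot nor a 2-bridge link.

\begin{COR}\label{COR:unknot}
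Suppose that a filling of a polyhedron $G$ is the trivial knot, and that no box has size 1.
\begin{itemize}
\item[a)] If no two triangles of $G$ share an edge, then some face contains both a single crossing and another box of size at most 5.
\item[b)] If no box has a single crossing, mark the boxes so that $|p_v|\geq|q_v|$. Then there is a clasp at an end of an edge shared by two triangles, and there is a triad whose numbers $|p_v|$ are $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.
\end{itemize}
\end{COR}

Indeed, these statements just say that (II), respectively both (I) and (II), fail. The answer to our question is thus a partial one. We do not list the trivial fillings, and we do not know whether the situation in b) ever occurs.

To state the results behind Theorem \ref{THM:main} we need some definitions. A {\it circuit} is a cyclic sequence $s_0,A_0,s_1,A_1,\dots$ of {\it stops} $s_i$, which are vertices or edges of $G$, and faces $A_i$, such that $A_i\neq A_{i+1}$, and such that $s_i$ and $s_{i+1}$ lie on $A_i$, are distinct, and are not an edge and one of its ends. Think of it as a closed curve, not necessarily simple. Its {\it sides} are the arcs in $A_i$ from $s_i$ to $s_{i+1}$. A side is {\it short} if it joins the two ends of an edge. If $k$ stops are vertices and $c$ stops are edges, the {\it area} of the circuit is $k+c/2-2$.

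Replace each vertex by a unit square $[0,1]^2$, with one side in each face around it and one corner on each edge, the sides $N$ and $S$ being horizontal. A side of a circuit which ends at $v$ determines a {\it mark} on the square of $v$. If the side is short, the mark is the corner on the corresponding edge. Otherwise it is the midpoint of the side of the square lying in the corresponding face. So each stop at a vertex has two marks. A {\it weighting} gives each box numbers $a_v,b_v\geq0$, with
$$a_v|q_v|+b_v|p_v|\geq1 \quad\text{for every filled box.}$$
A stop at $v$ with marks $(x,y)$ and $(x',y')$ has {\it length} $a_v|x-x'|+b_v|y-y'|$, and the length of a circuit is the sum over its stops at vertices. A weighting is {\it admissible} if every circuit has length at most its area. It is {\it strictly admissible} if, in addition, the inequality is strict for every circuit with at least three sides and with $k\geq1$.

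\begin{THM}\label{THM:I}
If (I) holds (strictly), then the weighting $a_v=0$, $b_v=1/|p_v|$ is (strictly) admissible.
\end{THM}

\begin{THM}\label{THM:II}
If (II) holds (strictly), then the weighting $a_v=b_v=1/n_v$ is (strictly) admissible.
\end{THM}

\begin{THM}\label{THM:red}
If a filling has an admissible weighting, then the first conclusion of Theorem \ref{THM:main} holds. If it has a strictly admissible weighting, then $M$ is hyperbolic.
\end{THM}

Theorems \ref{THM:I} and \ref{THM:II} are statements about planar graphs, proved in Sections 2 and 3. Theorem \ref{THM:red} is proved in Section 4. That proof follows the scheme of the 6-theorem of Agol \cite{Agol} and Lackenby \cite{Lackenby}. The area is the combinatorial area of Casson and Lackenby, and the idea of measuring a boundary curve by its progress across the rectangles of a cusp is due to Futer and Purcell \cite{FP}. What lets us reach small boxes is the placing of the marks, together with the freedom to weight the two directions of each square. In Section 5 we return to closed pure braids.

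\section{When the numerators are at least 2}

We use the following properties of a polyhedron.

\begin{itemize}
\item[(P1)] Two distinct faces meet in nothing, in a vertex, or in an edge. A face containing both ends of an edge contains that edge. Faces of different colors which meet are adjacent.
\item[(P2)] Four distinct faces which are cyclically adjacent are the four faces around a vertex.
\item[(P3)] If distinct faces $A,B$ of the same color meet at a vertex $z$, and $C$ is adjacent to both, then $z\in C$.
\end{itemize}

Property (P1) holds because $G$ is the 1-skeleton of a convex 4-valent polyhedron. For (P2), a circle through the four faces crosses four distinct edges, so it bounds a disk containing exactly one vertex. For (P3), apply (P2) to $A,C,B,D$, where $D\neq C$ is a face at $z$ with the color of $C$. The resulting vertex lies in $A\cap B=\{z\}$.

The {\it span} of a stop at a vertex is the distance $|x-x'|+|y-y'|$ between its marks. By definition a circuit has at least two sides.

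\begin{LEM}\label{LE:small}
A circuit with two sides has area $0$, and both its stops are vertices of span $0$. A circuit with three sides has area $1$, its stops are three vertices, and one of the following occurs:
\begin{itemize}
\item[a)] There are three faces of one color, each two of which meet at one of the stops. At each stop, the marks are the ends of a unit segment perpendicular to the two sides of the square which lie in these faces.
\item[b)] The spans are $1$, $1/2$, $1/2$.
\end{itemize}
\end{LEM}

\textbf{Proof} If there are two sides, then two faces contain both stops. By (P1) the stops are the ends of their common edge, and all marks lie on this edge. Suppose that there are three sides.

Case A. The three faces have the same color.

The stops are then vertices. If no side is short, the marks are midpoints of opposite sides of the squares, and we have a). Suppose that the side joining $u$ and $v$ is short, let $z$ be the third stop, and let $C$ be the face of the other color containing the edge $uv$. Then $C$ is adjacent to the two faces of the circuit which meet at $z$. By (P3), $z\in C$, so by (P1) $C$ is the triangle $uvz$. All sides are short, and the marks in each square are the ends of its side in $C$. Again we have a).

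Case B. Two faces $A,B$ have one color, and the third face $C$ has the other.

The stop between $A$ and $B$ is a vertex $z$, and $z\in C$ by (P3). So $A\cap C$ and $B\cap C$ are edges $zu$ and $zv$. These edges cannot be stops, for they end at $z$. Hence the other stops are $u$ and $v$. If $u$ and $v$ are adjacent, then $C$ is a triangle, and we have a) for the three faces adjacent to $C$. If not, we have b).
\qed

\medskip
{\bf Theorem \ref{THM:I}} {\it If (I) holds (strictly), then the weighting $a_v=0$, $b_v=1/|p_v|$ is (strictly) admissible.}

\textbf{Proof} Each stop has length at most $1/|p_v|\leq1/2$. If a circuit has at least four sides, then $k+c\geq4$, so its area is at least $k/2$, which is at least its length.

By Lemma \ref{LE:small} it remains to consider three sides. In case b) the length is at most $1/2+1/4+1/4=1$. In case a), a stop $v$ has length $1/|p_v|$ if the two faces are $N$ and $S$, and length $0$ if they are $W$ and $E$. So either the stops form a triad, or at most two of them have non-zero length. In both cases the length is at most $1$.

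If (I) holds strictly, then $1/|p_v|\leq 1/3$, and all these bounds are strict when $k\geq1$.
\qed

\section{When single crossings are allowed}

{\bf Theorem \ref{THM:II}} {\it If (II) holds (strictly), then the weighting $a_v=b_v=1/n_v$ is (strictly) admissible.}

\textbf{Proof} Put $x_v=1/n_v\leq1/2$. The length of a stop at $v$ is $x_v$ times its span. In a circuit with three sides, the spans are at most $1$ and any two stops lie on a common face, so by (\ref{eq:pair}) the length is at most $1$. By Lemma \ref{LE:small} we may then assume that there are at least four sides.

A corner of the square is at distance $1$ from the center, and a midpoint is at distance $1/2$. So the length of a circuit is at most a sum over its sides, in which a short side $uv$ counts $x_u+x_v$, and any other side counts $x_v/2$ for each of its ends which is a vertex $v$. The number $k+c/2$ is also a sum over the sides, where each end counts $1/2$ at a vertex and $1/4$ at an edge. We get the following table.

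\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
side & share of $k+c/2$ & length at most & surplus\\
\hline
short & $1$ & $2/3$ & $1/3$\\
\hline
vertex to vertex, not short & $1$ & $1/3$ & $2/3$\\
\hline
vertex to edge & $3/4$ & $1/4$ & $1/2$\\
\hline
edge to edge & $1/2$ & $0$ & $1/2$\\
\hline
\end{tabular}
\end{center}

We finish if the total surplus is at least $2$. This is so if there are six or more sides. It is so for five sides unless all are short, because if exactly four are short then the fifth joins two vertices. It is so for four sides if none is short, or if at most two are short and there are at least as many sides of the second kind as short sides. This leaves five cases. In each we write $u_0,u_1,\dots$ for the consecutive stops at vertices, and $x_i$ for $x_{u_i}$.

\medskip
Case A. Four sides, one of them short, and two stops at edges.

The area is $1$. Both spans are at most $3/2$, so the length is at most $\frac32(x_0+x_1)\leq1$.

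\medskip
Case B. Four sides, two short sides $u_0u_1$, $u_1u_2$, and one stop at an edge $e$.

The area is $3/2$. Let $A$ be the face of the side joining $e$ and $u_0$, and $B$ the face of the side joining $u_2$ and $e$. The span at $u_0$ is $1/2$ if $u_1\in A$, and $3/2$ if not, and similarly at $u_2$. If one of these spans is $1/2$, say at $u_2$, then the length is at most
$$\tfrac32x_0+2x_1+\tfrac12x_2=\tfrac32(x_0+x_1)+\tfrac12(x_1+x_2)\leq\tfrac43.$$

Suppose then that $u_1$ lies on neither $A$ nor $B$. Let $C_1$ be the face containing $u_0u_1$ whose color is not that of $A$, and $C_2$ the face containing $u_1u_2$ whose color is not that of $B$. The faces $A,C_1,C_2,B$ are distinct and cyclically adjacent, so by (P2) they surround a vertex $z$. This vertex is an end of $e$, hence different from $u_0$ and $u_2$, and it lies on $A$, hence is different from $u_1$. Therefore $zu_0$, $zu_1$, $zu_2$ are edges, and $C_1$, $C_2$ are triangles sharing the edge $zu_1$. By (II), $x_1\leq1/4$ and $x_0+x_2\leq2/3$. So the length is at most $\frac32(x_0+x_2)+2x_1\leq\frac32$.

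\medskip
Case C. Four sides, exactly three of them short, $u_0u_1$, $u_1u_2$, $u_2u_3$.

The area is $2$. The fourth side lies in a face $A$, and $u_0$, $u_3$ are distinct and not adjacent. Suppose first that $u_1\in A$, so that the span at $u_0$ is $1/2$. Then $u_1$ and $u_3$ are distinct vertices of $A$, and the length is at most
$$\tfrac12x_0+2x_1+2x_2+\tfrac32x_3=\tfrac12(x_0+x_1)+\tfrac12(x_1+x_3)+(x_1+x_2)+(x_2+x_3)\leq2.$$
The case $u_2\in A$ is symmetric.

Suppose now that $u_1,u_2\notin A$. Let $C_2$ be the face containing $u_1u_2$ which has the color of $A$, and let $C_1$, $C_3$ be the faces of the other color containing $u_0u_1$, $u_2u_3$. We have $C_2\neq A$. Also $C_1\neq C_3$, for otherwise $A\cap C_1$ would be an edge joining $u_0$ and $u_3$. By (P2), the faces $A,C_1,C_2,C_3$ surround a vertex $z$, and the four edges at $z$ contain $u_0,u_1,u_2,u_3$ respectively. Now $z\neq u_1,u_2$ because $z\in A$, and $z\neq u_0,u_3$ because these two are not adjacent. So $C_1,C_2,C_3$ are triangles, and by (II), $x_1,x_2\leq1/4$. The length is at most $\frac32(x_0+x_3)+2(x_1+x_2)\leq2$.

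\medskip
Case D. Four short sides.

The area is $2$. If $u_0=u_2$, then the spans at $u_1$ and $u_3$ are $0$, and the length is at most $4x_0\leq2$. The same holds if $u_1=u_3$. So assume that the stops are the vertices of a 4-cycle of $G$. The span is $2$ at a vertex where the cycle goes straight, and $1$ where it turns. If the vertices of span $2$ lie among two consecutive ones, say $u_0,u_1$, then the length is at most $2(x_0+x_1)+(x_2+x_3)\leq2$.

Otherwise the cycle goes straight at two opposite vertices, say $u_0$ and $u_2$. Eight half-edges leave the cycle, so at most four enter one of the two disks which it bounds. This disk has at most one vertex in its interior. If it has none, then it consists of two triangles sharing the edge $u_0u_2$, and by (II) the length is at most $2(x_0+x_2)+(x_1+x_3)\leq5/3$. If it has one, then it consists of four triangles, all $x_i\leq1/4$, and the length is at most $2$.

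\medskip
Case E. Five short sides.

The area is $3$. Each time that an edge path goes straight through a vertex, the color on its left changes. As five is odd, some span is at most $1$, say at $u_0$. The length is then at most $x_0+2(x_1+x_2+x_3+x_4)$. By (\ref{eq:pair}) for the edges $u_1u_2$ and $u_3u_4$, this is at most $8/3+x_0$. By (\ref{eq:pair}) for all five edges, it is at most $10/3-x_0$. Hence it is at most $3$.

\medskip
If (II) holds strictly, then the first three length bounds of the table are strict, and so are the bounds for three sides and in Cases A--E.
\qed

\section{The reduction Lemmas}

In this section we prove the following theorem.

\medskip
{\bf Theorem \ref{THM:red}} {\it If a filling has an admissible weighting, then the first conclusion of Theorem \ref{THM:main} holds. If it has a strictly admissible weighting, then $M$ is hyperbolic.}

\subsection{Surfaces in the double cover}

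Let $P$ be the right-angled ideal polyhedron with 1-skeleton $G$, truncated at its vertices, so that each vertex becomes a square. Take four copies of $P$, indexed by pairs of signs. Glue by the identity the black faces of copies which differ just in the first sign, and the white faces of copies which differ just in the second. Four right angles meet at each edge, so we get a compact manifold $X$ whose interior is complete hyperbolic. The quotient of $X$ by the involution changing both signs is the double of $P$, and the branch set is the union of the edges. So $X$ is the double branched cover of the tangle with all boxes empty.

The boundary torus $T_v$ over the box $v$ consists of four squares, and we identify it with $\mathbb R^2/(2\mathbb Z)^2$. The disk separating the strings of $R(p/q)$ has a boundary which crosses each of the sides $N,S$ exactly $|p|$ times, and each of $W,E$ exactly $|q|$ times. So $M$ is obtained by Dehn filling each $T_v$, for $v$ a filled box, along a slope $\gamma_v=(\pm2q_v,\pm2p_v)$. For an empty box put $\gamma_v=0$.

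Let $F$ be a compact, connected, orientable surface and $f:(F,\partial F)\to(X,\partial X)$ a map. A {\it reducing curve} is a simple closed curve, possibly parallel to $\partial F$, which bounds no disk in $F$ but is null-homotopic in $X$. A {\it reducing arc} is an essential simple arc in $F$ whose image is homotopic into $\partial X$, keeping its ends fixed. We say that $f$ is {\it essential} if $\chi(F)<0$ and there are no reducing curves or arcs. Some components of $\partial F$ will be designated as {\it punctures}. Each of these is required to map to a multiple of $\gamma_v$, for some filled box $v$. We write $\hat F$ for $F$ with its punctures capped off by disks, so that $f$ extends to a map $\hat F\to M$.

\begin{LEM}\label{LE:normal}
An essential map can be homotoped so that the preimage of the faces cuts $F$ into disks, the boundary of each of which traces a circuit in a copy of $P$.
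\end{LEM}

\textbf{Proof} Make $f$ transverse to the faces and edges. The preimages of the black and of the white faces are properly embedded 1-manifolds, which cross at the preimages of the edges. Choose $f$ to minimize, in this order, the number of crossings, the number of endpoints on $\partial F$, and the number of closed components. The homotopies below exist because $X$ is aspherical, $\partial X$ is incompressible, and the faces and squares are disks.

A simple closed curve of $F$ which maps into one face, or into one copy of $P$, is null-homotopic, so it bounds a disk in $F$. Redefining $f$ on that disk, we see that every component of the two 1-manifolds has a crossing or an endpoint, and that every complementary region is a disk. The boundary of a region consists of arcs in faces and arcs in squares. We exclude four kinds of arcs.

An arc in a face with both ends on one edge can be pushed across that edge, removing two crossings. An arc in a face joining the square of $v$ to an edge ending at $v$ can be pushed across their common corner, removing one crossing. An arc in a square with both ends on one side can be pushed across that side, removing two endpoints and adding no crossing. Finally, an arc in a face with both ends on one square is homotopic into $\partial X$, so it cuts off a disk from $F$. Pushing this disk away removes at least two endpoints and adds no crossing.

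The absence of these arcs says exactly that the boundary of each region is a circuit, whose stops are the squares and edges which it meets.
\qed

\begin{LEM}\label{LE:euler}
Let $f$ be essential. If there is an admissible weighting, then $\chi(\hat F)\leq0$. If there is a strictly admissible weighting, then $\chi(\hat F)<0$.
\end{LEM}

\textbf{Proof} Put $f$ as in Lemma \ref{LE:normal}. A region whose circuit has $k$ stops at vertices and $c$ stops at edges is a polygon with $2k+c$ corners. Four corners meet at each crossing, and two at each endpoint on $\partial F$. Giving each corner a right angle, the Gauss--Bonnet formula says that the areas of the circuits add up to $-2\chi(F)$.

Each endpoint on $\partial F$ is the end of one arc in a face. This arc is a side of the circuits on both sides of it, and in both it joins the same stops, since the gluings are by the identity. So its mark is a well defined point of $\partial X$. A component of $\partial F$ is then homotopic to the polygonal curve through its marks. For a puncture on $T_v$, this curve is a non-zero multiple of $\gamma_v$, so it travels at least $2|q_v|$ horizontally and $2|p_v|$ vertically. Hence the lengths of the stops along it add up to at least $2a_v|q_v|+2b_v|p_v|\geq2$.

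If there are $m$ punctures, admissibility gives $2m\leq-2\chi(F)$, that is, $\chi(\hat F)\leq0$. Suppose that the weighting is strictly admissible. If $m=0$, then $\chi(\hat F)=\chi(F)<0$. If $m>0$, then some stop has positive length. By Lemma \ref{LE:small} its circuit has at least three sides, so the inequality is strict.
\qed

\subsection{The filled manifold}

If $f$ has a reducing curve, we can cut $F$ along it and cap off with disks mapped into $X$. If it has a reducing arc, we can homotope the arc into $\partial X$ and cut along it. This either merges two boundary components, adding their classes in $\pi_1(T_v)$, or splits one into two whose classes add up to the original class. As $X$ is hyperbolic, every map of an annulus has a reducing curve or a reducing arc.

\begin{LEM}\label{LE:disk}
If there is an admissible weighting, then the kernel of $\pi_1(T_v)\to\pi_1(M)$ is generated by $\gamma_v$ for each $v$, and $\pi_2(M)=0$.
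\end{LEM}

\textbf{Proof} Call a curve on $T_v$ {\it bad} if it is not a multiple of $\gamma_v$. Suppose that a bad curve is null-homotopic in $M$. Making the null-homotopy transverse to the cores, we get a planar surface $F$ with one bad boundary component $\partial_0$, all the others being punctures. Choose such an $F$, over all $v$, with the fewest boundary components. It is not a disk, because $\partial X$ is incompressible.

Cutting along a reducing curve, or along a reducing arc joining two different components, gives a smaller example. A reducing arc with both ends on one component cuts $F$ into two surfaces, each with fewer boundary components. If this component is $\partial_0$, then one of the two new curves is bad, and its surface is a smaller example. If it is a puncture, then either both new curves are bad, and we keep the surface not containing $\partial_0$, or neither is bad, and we keep the other surface. So $f$ is essential. But $\chi(\hat F)=1$, contrary to Lemma \ref{LE:euler}.

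A map $S^2\to M$ gives a planar surface $F$ all of whose boundary components are punctures. We show that the map is null-homotopic by induction on their number. If $F$ is a sphere or a disk, the map is homotopic into $X$, and $\pi_2(X)=0$. Otherwise, by Lemma \ref{LE:euler} and the remark on annuli, there is a reducing curve or arc. Cutting along it gives one or two planar surfaces with fewer boundary components, none of which is bad, by the first part. The corresponding spheres are null-homotopic by induction. As solid tori are aspherical, so is the original sphere.
\qed

\begin{LEM}\label{LE:annulus}
Suppose that there is a strictly admissible weighting. Let an annulus be mapped to $M$, with its boundary on tori $T_u$ and $T_v$, so that its core is not null-homotopic. Then $u=v$, and its spanning arcs are homotopic into $T_u$, keeping their ends fixed.
\end{LEM}

\textbf{Proof} It is enough to prove this for one spanning arc, or for its image after sliding the ends along the tori. Write the annulus as $\hat F$, and use induction on the number of punctures. By Lemma \ref{LE:euler} and the remark on annuli, there is a reducing curve or arc.

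If a reducing arc joins the two components of $\partial\hat F$, we finish. A reducing curve must bound a disk in $\hat F$, so cutting along it removes punctures. So does cutting along a reducing arc which joins a puncture to another boundary component.

Suppose that a reducing arc has both ends on one component. If one of the two pieces has only punctures besides its new boundary curve, then that curve is null-homotopic in $M$. By Lemma \ref{LE:disk} it is not bad, and we discard this piece, which contains a puncture. Otherwise the ends of the arc are on a puncture, and the arc separates the components of $\partial\hat F$. We get two annuli with fewer punctures, whose cores are homotopic to that of $\hat F$. A spanning arc of $\hat F$ is homotopic to the product of spanning arcs of the two annuli and a path between them in a torus $T_w$, so we finish by induction.
\qed

\medskip
\textbf{Proof of Theorem \ref{THM:red}} By Lemma \ref{LE:disk}, $\partial M$ is incompressible and the cores have infinite order. So $\pi_1(M)$ is infinite, and as $\pi_2(M)=0$, the manifold $M$ is aspherical. It is irreducible by the Poincar\'e conjecture.

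Suppose that the weighting is strictly admissible. Lemma \ref{LE:annulus} says that the images $H_v$ of the groups $\pi_1(T_v)$ form a malnormal family in $\pi_1(M)$. We claim that every subgroup $H\cong\mathbb Z^2$ is conjugate into some $H_v$.

Represent $H$ by a torus $\hat F$ with the fewest punctures. If there are none, the claim holds because $X$ is hyperbolic. Otherwise there is a reducing curve or arc, by Lemma \ref{LE:euler}. A reducing curve bounds a disk in $\hat F$, and would let us remove punctures. So would a reducing arc joining two punctures, and by Lemma \ref{LE:disk} so would a separating reducing arc. Hence there is a non-separating reducing arc with both ends on one puncture. It gives a non-trivial element of $H$ lying in a conjugate of some $H_v$. By malnormality all of $H$ lies in that conjugate.

If $v$ is filled then $H_v$ is cyclic, so every $\mathbb Z^2$ in $\pi_1(M)$ is peripheral. Malnormality also shows that $M$ is not an interval bundle over the torus or the Klein bottle. By the geometrization theorem of Thurston and Perelman (see \cite{AFW}), a compact, orientable, irreducible manifold with infinite fundamental group, incompressible toral or empty boundary, and these two properties is hyperbolic.
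\qed

\medskip
Theorem \ref{THM:main} follows from Theorems \ref{THM:I}, \ref{THM:II} and \ref{THM:red}.

\section{Pure braids with aspherical surgeries}

We now come back to surgery on closed pure braids. For $0\leq i<j\leq n$ with $j-i\geq2$, let $\tau_{ij}$ be the right-handed full twist on the strands $i+1,\dots,j$ of an $n$-braid. Draw a path with vertices $0,1,\dots,n$ along a horizontal line, and add chords $ij$ above and below it, without crossings. Call this planar graph $\Gamma$, and give each chord an integer $e_{ij}$. Put
$$\beta=\prod_{ij\ \mathrm{above}}\tau_{ij}^{e_{ij}}\ \prod_{ij\ \mathrm{below}}\tau_{ij}^{e_{ij}}.$$
The factors within each product commute. The small pure 3-braids of \cite{AE} are the case in which $\Gamma$ is the tetrahedron, with chords $02$, $13$, $03$.

Consider surgery on the closure $\hat\beta$ with rational coefficients $r_1,\dots,r_n$. Label the chord $ij$ by $|e_{ij}|$, and label the $k$-th edge of the path by the absolute value of the numerator of
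$$r_k'=r_k-\sum_{i<k\leq j}e_{ij}.$$

\begin{PROP}
Suppose that $\Gamma$ is simple and 3-connected, that all labels are at least 2, and that the labels $a,b,c$ of each 3-cycle of $\Gamma$ satisfy $1/a+1/b+1/c\leq1$. Then the surgered manifold is aspherical. If all these inequalities are strict, it is hyperbolic.
\end{PROP}

\textbf{Proof} The medial graph $G$ of $\Gamma$ is a polyhedron, by the primal-dual circle packing theorem \cite{BS}. Its boxes correspond to the edges of $\Gamma$. Mark each box so that $N$ and $S$ are the faces containing the ends of its edge. The triads are then the 3-cycles of $\Gamma$.

Fill the boxes of the path with $R(1/0)$ and those of the chords with $R(0)$. We get a trivial knot $U$, the boundary of a disk neighborhood $D$ of the path in $S^2$. The core arcs of the first boxes are $n$ parallel arcs across $D$, and those of the others are the chords, which lie in the complementary disk $D'$. Think of $U$ as a line in $\mathbb R^3$, with the ends of the path near $0$ and $\infty$. In the double branched cover, $D$ and $D'$ lift to two perpendicular planes through this line. The parallel arcs lift to $n$ concentric circles in the first plane, which form a trivial closed braid. The second plane is the union of two pages of this braid. The chord $ij$ lifts to a circle around the strands $i+1,\dots,j$, lying in one page or the other according as the chord is above or below the path. So $X$ is the exterior of this link.

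On a strand, $R(1/0)$ corresponds to the meridian, and $R(0)$ to the framing given by the plane, which is the longitude. On the circle of a chord these roles are exchanged. Surgery with coefficient $-1/e_{ij}$ on the circles turns the trivial braid into $\hat\beta$, and the coefficient $r_k'$ into $r_k$. So our manifold is the double branched cover of a filling of $G$ by the tangles $R(\pm e_{ij})$ and $R(\pm r_k')$. The labels are the numbers $|p_v|$, so (I) holds, and Theorem \ref{THM:main} applies.
\qed

\medskip
For $n=3$ this can also be read from Martelli's classification \cite{Martelli}. The proposition holds for any number of strands, with no condition on the signs or on the denominators of the coefficients.

\end{document}
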